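\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lo}{\underline{\Sigma}}
\newcommand{\hi}{\overline{\Sigma}}

\title{\textbf{Heterogeneity-Robust Estimators for Panel Designs With a Confounded Instrument}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study panel designs where the instrument is neither randomly assigned nor valid under parallel trends, but is confounded along $k$ unobserved dimensions. Effects may be nonlinear and dynamic, and may vary across locations and over time. We show that a convex combination of effects is identified, without any completeness or factor-strength condition, if and only if there are $T\geq 2k+1$ periods. That combination is the local average treatment effect in a share $1-2k/T$ of the location-periods, and no estimand can guarantee a larger share. With static effects, one such estimand is obtained by trimming the eigenvalues of an observed matrix, and every period's effect is identified if confounding is spread over time. In factor models, we propose estimators that converge uniformly at the parametric rate, however weak the factors are and without any smoothness condition.
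\end{abstract}

\section{Introduction}

Instrumental-variable (IV) panel designs are usually justified by random assignment of the instrument, or by parallel trends. Consider Autor et al.\ (2013), hereafter ADH, who instrument US commuting zones' exposure to Chinese imports with a shift-share variable. De Chaisemartin and Lei (2021), hereafter CL, show that the first-difference 2SLS regression in ADH weights many location-and-period-specific effects negatively. CL offer one remedy for each justification. If shocks are random, one can standardize them. Under parallel trends, one can use their IV correlated-random-coefficient (IV-CRC) estimator, provided that effects are linear, evolve identically in all locations, and are unrelated to the treatment given the instruments. But in ADH, CL reject random assignment, and they find pre-trends unless they control for a covariate. We ask what can be learned about heterogeneous effects in such cases, where the instrument is confounded and one knows neither the confounders nor how their influence changes over time.

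\medskip
Our answer is that $k$ dimensions of confounding cost exactly $2k$ periods. A special case conveys the idea. Suppose that the treatment of location $g$ at period $t$ is equal to its instrument $Z_{g,t}$, and that
$$Y_{g,t}=\alpha_tZ_{g,t}+f_t'\eta_g+\varepsilon_{g,t},\qquad E(\varepsilon_{g,t}|Z_{g,1},\dots,Z_{g,T})=0.$$
The factors $f_t\in\R^k$ are unknown, and the unobserved $\eta_g\in\R^k$ may be arbitrarily correlated with the instruments. Regress each period's outcome on a constant and the instruments of all periods, and stack the slopes in a $T\times T$ matrix $\Pi$. Then $\Pi=\diag(\alpha_1,\dots,\alpha_T)+F\Gamma$, where $F$ stacks the factors and $\Gamma$ is the coefficient from the projection of $\eta_g$ on the instruments. For every $v$ such that $F'v=0$, we have $v'\Pi v=\sum_tv_t^2\alpha_t$. We do not know those vectors, but they form a subspace of codimension at most $k$. Therefore, the ordered eigenvalues $\lambda_j$ of $(\Pi+\Pi')/2$ and the ordered effects $\alpha_{(j)}$ satisfy
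\begin{equation}\label{eq:intro}
\alpha_{(j-k)}\leq\lambda_j\leq\alpha_{(j+k)},\qquad k<j\leq T-k.
\end{equation}
If $T\geq 2k+1$, the median eigenvalue is a convex combination of the effects. The factors never have to be estimated, so it does not matter if they are weak or if there are fewer than $k$ of them.

\medskip
We start by showing that this conclusion holds in a nonparametric IV model, with nonlinear, dynamic, location-and-period-specific effects and unrestricted selection on gains. Besides monotonicity and regularity, we only assume that a matrix of selection effects has rank at most $k$. If $T\geq 2k+1$, one can identify the local average treatment effect (LATE) in a subpopulation containing a share $1-2k/T$ of the location-periods. No larger share can be guaranteed, and if $T\leq 2k$ the sign of the effect may not be identified. When effects are static, a trimmed mean of eigenvalues attains the optimal share. If, in addition, no period accounts for half of any dimension of confounding, the LATEs of all periods are identified.

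\medskip
We then turn to estimation. The trimmed estimand depends on derivatives of regressions on $T$ variables, which are hard to estimate nonparametrically. In factor models, we show that this step can be bypassed. For each pair of candidate factor structures, we build a linear statistic that has a causal interpretation if either candidate is correct, and we take a max-min over pairs. With $G$ locations, the resulting estimators converge at the $\sqrt G$ rate, uniformly over factors and loadings. The first allows for unrestricted nonlinear effects and converges to a convex combination of them. The second assumes linear effects and comes arbitrarily close to the optimal share $1-2k/T$. Both require only $T\geq 2k+1$.

\medskip
Our results have limits. The subpopulation whose effect is identified is generally unknown. With unrestricted dynamic effects we prove identification, but we do not propose an estimator. The max-min estimators solve non-convex programs, and we do not provide a fast algorithm or an empirical application.

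\medskip
Section \ref{sec:setup} introduces the model. Sections \ref{sec:id} and \ref{sec:est} cover identification and estimation. Section \ref{sec:rec} draws practical lessons, and Section \ref{sec:proofs} gathers the proofs.

\subsection*{Related literature}

We use the robustness criterion of CL, and we measure how representative an estimand is by the size of its subpopulation, as Poirier and S\l{}oczy\'nski (2024) do. In the CRC models of Chamberlain (1992), Graham and Powell (2012), and CL, one specifies how location-level heterogeneity enters each period's outcome. We leave this unspecified. Adão et al.\ (2019), Borusyak et al.\ (2022), and Goldsmith-Pinkham et al.\ (2020) justify shift-share instruments by exogenous shocks or exogenous shares. Gao and Xu (2026) allow both to be endogenous, in a linear model with a constant effect and many sectors.

\medskip
Using other periods' regressors to learn about confounding goes back to Chamberlain (1982). Altonji and Matzkin (2005) identify marginal effects by restricting how heterogeneity depends on the regressors. Closest to our identification argument are Bester and Hansen (2009), who use derivatives with respect to other periods' regressors to remove the effect of unknown index functions. Short-panel factor and proxy models are studied by Ahn et al.\ (2013), Freyberger (2018), Deaner (2018), Imbens et al.\ (2021), and Ishimaru (2026); see also Wu and Franks (2025). Those papers identify prespecified parameters, under conditions ensuring that the confounders are sufficiently well revealed by the data. We characterize what remains identified without such conditions. Armstrong et al.\ (2022) allow for weak factors with a constant effect, and Juodis and Weidner (2026) show that factor-augmented regressions estimate a convex combination of heterogeneous effects. Both let $T$ go to infinity, while $T$ is fixed here.

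\medskip
Some of our tools have precedents. The number $2k+1$ appears in the factor-analysis condition of Anderson and Rubin (1956), and our counterexamples resemble those behind majority rules for invalid instruments (Kang et al., 2016). The threshold $1/2$ in Theorem \ref{th:diffuse} appears in Saunderson et al.\ (2012), for positive semidefinite matrices. Combining pairwise linear estimators is an idea from the estimation of linear functionals over unions of convex sets (Cai and Low, 2004; Juditsky and Nemirovski, 2020).

\section{Setup, notation, and main definitions}\label{sec:setup}

\paragraph{Location-level panel data.} We observe iid vectors $(Z_g,D_g,Y_g)$, $g=1,\dots,G$. Each of $Z_g$, $D_g$, and $Y_g$ belongs to $\R^T$, and they stack location $g$'s instruments, treatments, and outcomes. For a matrix, $\|\cdot\|$ is the spectral norm. We abbreviate data generating process as DGP.

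\subsection{Potential outcomes}

\paragraph{Potential treatments and outcomes.} Let $D_g(z)$ be the treatment path under the instrument path $z$, and let $Y_g(d)$ be the outcome path under the treatment path $d$. We observe $D_g=D_g(Z_g)$ and $Y_g=Y_g(D_g)$. Let $R_g(z)=Y_g(D_g(z))$ be the reduced-form potential outcome. We rule out anticipation: $D_{g,t}(\cdot)$ and $Y_{g,t}(\cdot)$ depend only on the first $t$ coordinates of their argument. Effects are \emph{static} if those functions depend only on coordinate $t$. The instantaneous first-stage and treatment effects are
$$\beta_{g,t}=\frac{\partial D_{g,t}}{\partial z_t}(Z_g),\qquad \alpha_{g,t}=\frac{\partial Y_{g,t}}{\partial d_t}(D_g).$$
By the chain rule, the instantaneous reduced-form effect is $\alpha_{g,t}\beta_{g,t}$.

\paragraph{Causal effects and selection effects.} Let
$$\mu^Y(z,x)=E(R_g(z)|Z_g=x),\qquad \mu^D(z,x)=E(D_g(z)|Z_g=x).$$
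The first argument is the path assigned to a location, and the second is the path that it actually has. For $W\in\{Y,D\}$, only $\mu^W(x,x)=E(W_g|Z_g=x)$ is observed. Let $J^W(x)$ be the Jacobian of $x\mapsto\mu^W(x,x)$. Let $A^W(x)$ and $C^W(x)$ be the Jacobians of $\mu^W$ with respect to its first and second arguments, at $z=x$. Then
\begin{equation}\label{eq:J}
J^W(x)=A^W(x)+C^W(x).
\end{equation}

\begin{assumption}[Regularity]\label{as:reg}
$Z_g$ has a density, which is positive on an open set $\cZ$ of probability one. The functions $D_g(\cdot)$ and $Y_g(\cdot)$ are continuously differentiable. The functions $\mu^Y$ and $\mu^D$ are continuously differentiable on $\cZ\times\cZ$, and derivatives in $z$ can be taken inside the conditional expectations. $\beta_{g,t}$, $\alpha_{g,t}\beta_{g,t}$, $J^Y(Z_g)$, and $J^D(Z_g)$ are integrable.
\end{assumption}

The causal matrices $A^Y(x)$ and $A^D(x)$ are lower triangular, and they are diagonal if effects are static. Their diagonal entries are
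$$\tau^Y_t(x)=E(\alpha_{g,t}\beta_{g,t}|Z_g=x),\qquad\tau^D_t(x)=E(\beta_{g,t}|Z_g=x).$$
The matrices $C^Y(x)$ and $C^D(x)$ collect the selection effects. For a real number $a$, we write $J^a=J^Y-aJ^D$, and we define $A^a$, $C^a$, and $\tau^a$ in the same way.

\begin{assumption}[Monotonicity and relevance]\label{as:mono}
For all $t$, $\beta_{g,t}\geq0$ and $\tau^D_t(Z_g)>0$ almost surely.
\end{assumption}

\subsection{Confounding of dimension $k$}

\begin{assumption}[Low-dimensional confounding]\label{as:rank}
For all $x\in\cZ$ and $a\in\R$, $\rank C^a(x)\leq k$.
\end{assumption}

The case $k=0$ covers randomly assigned instruments, as in Imbens and Angrist (1994). More generally, Assumption \ref{as:rank} holds if $\mu^Y$ and $\mu^D$ are smooth functions of $z$ and of an unknown smooth index $u(x)\in\R^k$. Such an index can come from a model for the outcome or from a model for the instrument, and one does not need to know which is correct.

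\paragraph{Models for the outcome.} Suppose that the means of $R_g(z)$ and $D_g(z)$ given $(Z_g,\eta_g)$ are affine functions of an unobserved $\eta_g\in\R^k$, with coefficients that depend arbitrarily on $t$ and $z$. Then one can take $u(x)=E(\eta_g|Z_g=x)$. For instance, if $D_g=Z_g$, the model
\begin{equation}\label{eq:example}
Y_{g,t}(d)=m_t+\eta_{g,1}f_t+(b_t+\eta_{g,2}l_t)d_t+\varepsilon_{g,t},\qquad E(\varepsilon_{g,t}|Z_g)=0,
\end{equation}
has $k=2$. Parallel trends is the restriction $f_t=1$, and the common evolution of effects in CL is the restriction $l_t=1$. We need neither.

\paragraph{Models for the instrument.} Suppose instead that $Z_g=\Lambda\eta_g+\zeta_g$, where $\zeta_g$ is normal with any nonsingular variance $\Sigma$, and is independent of $\eta_g\in\R^k$ and of the potential outcomes and treatments. Then one can take $u(x)=\Lambda'\Sigma^{-1}x$, and the potential outcomes are unrestricted. Similarly, if the instrument is randomly assigned conditional on an unobserved type with $k+1$ values, one can take the types' probabilities given $Z_g=x$.

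\paragraph{What Assumption \ref{as:rank} rules out.} A $k$-dimensional confounder that enters both the outcome and the instrument in unrestricted ways can yield a rank above $k$. So can feedback from past outcomes to future instruments. In shift-share designs, we condition on the sectoral shocks, as in the shares approach. Unobserved sectoral shocks can then be arbitrarily related to the observed ones, but the rank of their sector-by-period matrix counts towards $k$.

\subsection{Definition of robustness to heterogeneous effects}

A \emph{subpopulation} is a measurable function $\omega:\R^T\to[0,1]^T$. One can view $\omega_t(Z_g)$ as the probability that cell $(g,t)$ is included. The \emph{share} of $\omega$ is $E(T^{-1}\sum_t\omega_t(Z_g))$. When the share is positive, the subpopulation's LATE is
$$\theta(\omega)=\frac{E\left(\sum_t\omega_t(Z_g)\beta_{g,t}\alpha_{g,t}\right)}{E\left(\sum_t\omega_t(Z_g)\beta_{g,t}\right)}=\frac{E\left(\omega(Z_g)'\tau^Y(Z_g)\right)}{E\left(\omega(Z_g)'\tau^D(Z_g)\right)}.$$
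The LATE of the whole population is $\theta(\mathbf 1)$. If $\beta_{g,t}$ is constant, it is the average treatment effect (ATE), $E(T^{-1}\sum_t\alpha_{g,t})$.

\begin{definition}\label{def:cover}
An estimand is a function of the distribution of $(Z_g,D_g,Y_g)$. It covers a share $\rho>0$ if, under every DGP satisfying the maintained assumptions, it is equal to $\theta(\omega)$ for some $\omega$ with a share of at least $\rho$.
\end{definition}
Such an estimand puts almost surely nonnegative weights on the $\alpha_{g,t}$, so it is robust to heterogeneous effects in the sense of CL.

\section{Identification with a confounded instrument}\label{sec:id}

\subsection{A robust estimand exists if and only if $T\geq 2k+1$}

\begin{theorem}\label{th:main}
Maintain Assumptions \ref{as:reg}--\ref{as:rank}.
\begin{enumerate}
\item If $T\geq2k+1$, there is an estimand $\theta^*$ that covers the share $1-2k/T$. More precisely, $\theta^*=\theta(\omega)$ for some $\omega$ such that $\sum_t\omega_t(x)=T-2k$ for all $x$.
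\item If $T\geq 2k+1$, no estimand covers a larger share. If $T\leq2k$, there are two observationally equivalent DGPs, one with $\alpha_{g,t}=1$ and one with $\alpha_{g,t}=-1$ for all $(g,t)$. Both statements hold for any given distribution of $Z_g$, even if $D_g=Z_g$ and effects are static and linear.
\item If $k\geq1$, no estimand $E(w(Z_g)'Y_g)/E(w(Z_g)'D_g)$, where $w(Z_g)$ is integrable and $w$ depends only on the distribution of $(Z_g,D_g)$, covers a positive share.
\end{enumerate}
\end{theorem}

\paragraph{Consequences of Theorem \ref{th:main}.} In Point 1, every location contributes $T-2k$ periods. Therefore, if $\alpha_{g,t}$ and $\beta_{g,t}$ vary across locations but not over time, $\theta^*=\theta(\mathbf 1)$. If they also vary over time, $\theta^*$ is close to $\theta(\mathbf 1)$ when $k/T$ is small. For instance, if $\beta_{g,t}$ is constant and the conditional effects $E(\alpha_{g,t}|Z_g)$ lie in an interval of length $\Delta$, then
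$$|\theta^*-\text{ATE}|\leq\frac{2k}{T}\Delta,$$
whatever the magnitude of the confounding. The DGPs used to prove Point 2 show that the constant $2k/T$ cannot be improved. Point 2 is a worst-case statement, and fewer periods may suffice under further assumptions. Point 3 shows that one cannot obtain a robust estimand by transforming the instrument in a 2SLS regression: the estimand has to be nonlinear in the outcome.

\paragraph{Intuition.} Two DGPs that generate the same data have the same $J^a(x)$. By \eqref{eq:J}, their causal matrices differ by a triangular matrix of rank at most $2k$, so they agree on at least $T-2k$ diagonal entries. Each DGP has an interval of subpopulation LATEs, and we have just seen that any two of those intervals intersect. Compact intervals that intersect pairwise have a common point, which is $\theta^*$.

\subsection{With static effects, trimming eigenvalues yields a robust estimand}

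For a square matrix $J$, let $\tr_k(J)$ be the sum of the eigenvalues of $(J+J')/2$, after deleting the $k$ smallest and the $k$ largest.

\begin{theorem}\label{th:trim}
Suppose that Assumptions \ref{as:reg} and \ref{as:mono} hold and that effects are static.
\begin{enumerate}
\item If Assumption \ref{as:rank} holds and $T\geq2k+1$, the equation
\begin{equation}\label{eq:trim}
E\left(\tr_k\left(J^Y(Z_g)-aJ^D(Z_g)\right)\right)=0
\end{equation}
has a solution $a$. Every solution is equal to $\theta(\omega)$ for some $\omega$ with $\sum_t\omega_t(x)=T-2k$.
\item Let $P(x)$ be a known measurable $T\times(T-k_0)$ matrix with orthonormal columns. If $\rank(P(x)'C^a(x))\leq k$ for all $(x,a)$ and $T\geq2k+k_0+1$, the conclusion of Point 1 holds with $P'J^aP$ instead of $J^a$, and $T-2k-k_0$ instead of $T-2k$.
\item Under the conditions of Point 1, let $\hat J^Y_g$ and $\hat J^D_g$ be any matrices, and let $\hat\theta$ solve $\sum_g\tr_k(\hat J^Y_g-a\hat J^D_g)=0$. There are $\omega_{g,t}\in[0,1]$ with $\sum_t\omega_{g,t}=T-2k$ such that
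$$\Big|\sum_{g,t}\omega_{g,t}\big(\tau^Y_t(Z_g)-\hat\theta\tau^D_t(Z_g)\big)\Big|\leq(T-2k)\sum_g\big\|\hat J^Y_g-\hat\theta\hat J^D_g-J^{\hat\theta}(Z_g)\big\|.$$
\end{enumerate}
\end{theorem}

\paragraph{Consequences of Theorem \ref{th:trim}.} If $D_g=Z_g$, the solution of \eqref{eq:trim} is $E(\tr_k(J^Y(Z_g)))/(T-2k)$, an expected trimmed mean of eigenvalues. Point 3 shows that errors in the estimated Jacobians are not amplified by weak confounders, since no eigenvalue gap appears in the bound. If $E(Y_g|Z_g)$ and $E(D_g|Z_g)$ are linear, the Jacobians can be estimated by OLS.

\paragraph{Known dimensions of confounding cost one period each.} In Point 2, the columns of $P(x)$ span the orthogonal complement of $k_0$ known directions. Location fixed effects correspond to the direction $\mathbf 1$. If $D_g=Z_g$, location-specific slopes correspond to the direction $x$. The IV-CRC model with $D_g=Z_g$ thus has $k_0=2$ and $k=0$, and we recover its requirement of three periods. With an endogenous treatment, our model and that of CL are not nested. They target the ATE and restrict selection on gains, while we target a LATE and assume monotonicity.

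\subsection{All effects are identified if confounding is diffuse}

The \emph{leverage} of period $t$ in a subspace of $\R^T$ is the $t$th diagonal entry of the orthogonal projector on that subspace. It is the largest value of $v_t^2$ among the subspace's vectors $v$ of norm at most one.

\begin{assumption}[Diffuse confounding]\label{as:diffuse}
For all $x\in\cZ$ and $W\in\{Y,D\}$, every period has a leverage strictly below $1/2$ in the column space and in the row space of $C^W(x)$.
\end{assumption}

The condition on columns says that no combination of the confounders has half of its influence concentrated in one period's outcome or treatment. The condition on rows says that none is predicted mostly by one period's instrument. Neither bounds the strength of the confounding, from above or from below.

\begin{theorem}\label{th:diffuse}
If Assumptions \ref{as:reg}, \ref{as:mono}, and \ref{as:diffuse} hold and effects are static, then $\tau^Y_t(Z_g)$ and $\tau^D_t(Z_g)$ are identified for all $t$. Hence, $\theta(\mathbf 1)$ and the LATE of each period are identified. The result fails if leverages equal to $1/2$ are allowed.
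\end{theorem}

Theorem \ref{th:diffuse} does not require choosing $k$. Leverages sum to the dimension of the subspace, so Assumption \ref{as:diffuse} implies that $T\geq 2\rank C^W(x)+1$, the same threshold as above.

\section{Max-min estimators}\label{sec:est}

In this section effects are static, and we replace Assumptions \ref{as:reg}--\ref{as:rank} by factor models that impose no smoothness. Each estimator is a zero of a random function $\hat\Psi$. We say that it \emph{converges uniformly at the parametric rate} to a set $\Theta$ if, for every $p<1$, there are $K$ and $G_0$ with the following property. For all $G\geq G_0$ and every DGP in the model, with probability at least $p$, $\hat\Psi$ has a zero and all its zeros are within $K/\sqrt G$ of $\Theta$. If effects are constant, the sets $\Theta$ below contain only that constant effect.

\subsection{Unrestricted nonlinear effects}

\paragraph{Assumptions.} Fix a reference path $c\in\R^T$. For $q\in\{-1,1\}^T$, let $O_q$ be the event that $Z_{g,t}>c_t$ exactly at the periods where $q_t=1$. Let $\bar\beta_{g,t}=|D_{g,t}-D_{g,t}(c)|$, and let
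$$\bar\alpha_{g,t}=\frac{Y_{g,t}-R_{g,t}(c)}{D_{g,t}-D_{g,t}(c)}$$
be the slope of $g$'s potential outcome between $D_{g,t}(c)$ and $D_{g,t}$, with $0/0=0$.

\begin{assumption}[Factor structure at a reference path]\label{as:ref}
For constants $\kappa,\sigma>0$:
\begin{enumerate}
\item Effects are static and $D_{g,t}(z)$ is nondecreasing in $z_t$.
\item For every $a$, the support of $E(R_g(c)-aD_g(c)|Z_g)$ is contained in a $k$-dimensional affine subspace of $\R^T$.
\item For all $(q,t)$, $P(O_q)\geq\kappa$ and $E(\bar\beta_{g,t}|O_q)+E(\bar\beta_{g,t}|O_{-q})\geq\kappa$.
\item The second moments of $Y_{g,t}$, $D_{g,t}$, $R_{g,t}(c)$, and $D_{g,t}(c)$ are at most $\sigma^2$.
\end{enumerate}
\end{assumption}

Point 2 only restricts the potential outcomes and treatments at $c$, so the effects $\bar\alpha_{g,t}$ can depend arbitrarily on $g$, $t$, and the instruments. The instrument may be discrete. If it is continuous, all the events $O_q$ have positive probability when $c$ is interior to its support. This fails for $c=0$ when all locations are exposed at all periods, as in ADH. One then needs Point 2 at an interior path, which model \eqref{eq:example} delivers.

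\paragraph{Estimation.} Let $\mathcal V=\{v\in\R^T:\sum_t|v_t|=1\}$. For $v\in\mathcal V$, let $q(v)$ be its vector of signs, with zeros coded as $1$. Let $\bar Y_q$ and $\bar D_q$ be the sample means of $Y_g$ and $D_g$ among the locations in $O_q$. Define
\begin{align*}
\hat M_v(a)&=v'\left(\bar Y_{q(v)}-\bar Y_{-q(v)}\right)-a\,v'\left(\bar D_{q(v)}-\bar D_{-q(v)}\right),\\
\hat\Psi(a)&=\sup_{\mathcal F:\ \dim\mathcal F=k}\ \ \inf_{v\in\mathcal V,\ v\perp\mathcal F}\hat M_v(a),
\end{align*}
where $\mathcal F$ ranges over linear subspaces of $\R^T$. The zero of $\hat M_v$ is a Wald difference-in-differences that compares locations with opposite instrument paths. The max-min selects among those comparisons as the Courant--Fischer formula selects an eigenvalue in \eqref{eq:intro}.

\begin{theorem}\label{th:nonlin}
Let $T\geq2k+1$, and fix $\kappa$ and $\sigma$. Under Assumption \ref{as:ref}, the estimator converges uniformly at the parametric rate to the set of convex combinations
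$$\Big\{E\Big(\sum_t\phi_{g,t}\bar\alpha_{g,t}\Big):\ \phi_{g,t}\geq0,\ E\Big(\sum_t\phi_{g,t}\Big)=1\Big\}.$$
\end{theorem}

\paragraph{Inference.} Suppose that, with probability $p$, $\hat\epsilon/2$ bounds the sampling errors of all the coordinates of all the means $\bar Y_q$ and $\bar D_q$. Standard simultaneous confidence intervals provide such a bound. The proof of Theorem \ref{th:nonlin} shows that on this event, $\hat\Psi(a)>(1+|a|)\hat\epsilon$ implies that some effects exceed $a$, and $\hat\Psi(a)<-(1+|a|)\hat\epsilon$ implies that some are below $a$. Thus, if the effect is constant, $\{a:|\hat\Psi(a)|\leq(1+|a|)\hat\epsilon\}$ contains it with probability at least $p$. This holds however weak the factors and the first stage are.

\subsection{With linear effects, the optimal share can be approached at the parametric rate}

The weights in Theorem \ref{th:nonlin} may concentrate on few locations. In the linear model of CL, one can do much better.

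\paragraph{Assumptions.} For each $t$, let $Z^*_{g,t}$ be a new draw from the distribution of $Z_{g,t}$ given the instruments of the other periods, independent of $Z_{g,t}$ given those instruments.

\begin{assumption}[Linear effects with a factor structure]\label{as:lin}
For constants $\kappa,\sigma,r,\delta>0$:
\begin{enumerate}
\item $Y_{g,t}(d)=Y_{g,t}(0)+\alpha_{g,t}d_t$ and $D_{g,t}(z)=D_{g,t}(0)+\beta_{g,t}z_t$, with $\beta_{g,t}\geq0$.
\item For every $a$, the support of $\left(E(R_g(0)-aD_g(0)|Z_g),\ \tau^a(Z_g)\right)$ is contained in a $k$-dimensional affine subspace of $\R^{2T}$.
\item For all $t$, $\tau^D_t(Z_g)\geq\kappa$ and $P(|Z^*_{g,t}-Z_{g,t}|\leq r)\leq\delta$.
\item The second moments of $Y_{g,t}$, $D_{g,t}$, $\alpha_{g,t}\beta_{g,t}$, and $\beta_{g,t}$ are at most $\sigma^2$.
\end{enumerate}
\end{assumption}

Point 2 says that for some $m_t,b_t\in\R$, $f_t,l_t\in\R^k$, and $u:\R^T\to\R^k$, all of which may depend on $a$,
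\begin{equation}\label{eq:factor}
E(Y_{g,t}-aD_{g,t}|Z_g=x)=m_t+f_t'u(x)+x_t\tau^a_t(x),\qquad\tau^a_t(x)=b_t+l_t'u(x).
\end{equation}
The loadings $u$ only need to be measurable. If $Z_g$ has a density, then for any $\delta>0$ the last condition in Point 3 holds for some $r>0$. Thus, the instrument may be highly persistent, and it may increase at every period in every location.

\paragraph{Estimation.} Let $L=4T/(r\delta)$. A \emph{candidate} is a collection $\pi=(f_t,l_t)_{t\leq T}$ of vectors in $\R^k$. For two candidates $\pi$ and $\tilde\pi$, let $F_t\in\R^{2k}$ stack $f_t$ and $\tilde f_t$, and let $H_t\in\R^{2k}$ stack $l_t$ and $\tilde l_t$. Choose $w_{g,t}\in[-L,L]$ and $\omega_{g,t}\in[0,1]$ to maximize
\begin{equation}\label{eq:QP}
\frac1{GT}\sum_{g,t}\left(\omega_{g,t}-\frac\delta2\left(\omega_{g,t}^2+\frac{w_{g,t}^2}{L^2}\right)\right),
\end{equation}
subject to
\begin{align}
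&\sum_tw_{g,t}(F_t+Z_{g,t}H_t)=\sum_t\omega_{g,t}H_t&&\text{for all }g,\label{eq:c1}\\
&\sum_gw_{g,t}=0,\qquad\sum_gw_{g,t}Z_{g,t}=\sum_g\omega_{g,t}&&\text{for all }t.\label{eq:c2}
\end{align}
Zero is feasible and the objective is strictly concave, so this quadratic program has a unique solution. That solution is symmetric in $(\pi,\tilde\pi)$. Define
$$\hat M_{\pi,\tilde\pi}(a)=\frac1{GT}\sum_{g,t}w_{g,t}(Y_{g,t}-aD_{g,t}),\qquad\hat\Psi(a)=\sup_\pi\inf_{\tilde\pi}\hat M_{\pi,\tilde\pi}(a).$$

\begin{theorem}\label{th:lin}
Fix $\kappa$, $\sigma$, $r$, and $\delta$, and suppose that $\rho=1-2k/T-5\delta>0$. Under Assumption \ref{as:lin}, the estimator converges uniformly at the parametric rate to
$$\left\{\theta(\omega):\omega\text{ has a share of at least }\rho\right\}.$$
\end{theorem}

\paragraph{Consequences of Theorem \ref{th:lin}.} The DGPs used to prove Point 2 of Theorem \ref{th:main} satisfy Assumption \ref{as:lin}, if the instrument satisfies Points 3 and 4. Hence, no estimator can converge to this set with $\rho>1-2k/T$, at any rate. Theorem \ref{th:lin} comes arbitrarily close to that bound, at the parametric rate. If $\beta_{g,t}$ is constant and conditional effects lie in an interval of length $\Delta$, the estimator's distance to the ATE is at most $(2k/T+5\delta)\Delta+O_p(G^{-1/2})$. The constant in the last term is not explicit, and we leave the construction of practical critical values for this estimator open.

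\paragraph{Intuition.} If either candidate is correct, \eqref{eq:c1} and \eqref{eq:c2} make $\hat M_{\pi,\tilde\pi}(a)$ conditionally unbiased for the $\omega$-weighted mean of $\tau^a_t(Z_g)$. The max-min lies between statistics in which one candidate is correct. The main step of the proof is to show that the program retains a share close to $1-2k/T$, simultaneously for all pairs of candidates, including nearly degenerate ones.

\section{Recommendations for practitioners}\label{sec:rec}

When random assignment and parallel trends are both doubtful, we recommend regressing each period's outcome and treatment on the whole instrument path. If effects are static, the estimated Jacobians can be used to solve the sample version of \eqref{eq:trim} for each $k<T/2$. Reporting those solutions shows how conclusions depend on the number of confounders allowed for. Location fixed effects should be removed as in Point 2 of Theorem \ref{th:trim}, where they cost one period instead of two.

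\medskip
Practitioners can also test the choice of $k$. With static effects, any submatrix of $J^a(x)$ whose rows and columns correspond to disjoint periods has rank at most $k$. This is restrictive as soon as $T\geq2k+2$. If reduced-form and first-stage effects last at most $j$ further periods, one can keep the rows and columns of periods that are $j+1$ apart, which makes the causal matrices diagonal.

\medskip
Finally, intermediate periods should not be discarded. With three periods, as in ADH, our results allow for one unknown dimension of confounding, or two known ones. With twenty periods and static effects, two unknown dimensions still leave an estimand covering 80\% of the location-periods.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Adão, R., M. Kolesár, and E. Morales (2019). Shift-share designs: theory and inference. \emph{Quarterly Journal of Economics} 134.

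Ahn, S., Y. Lee, and P. Schmidt (2013). Panel data models with multiple time-varying individual effects. \emph{Journal of Econometrics} 174.

Altonji, J., and R. Matzkin (2005). Cross section and panel data estimators for nonseparable models with endogenous regressors. \emph{Econometrica} 73.

Anderson, T. W., and H. Rubin (1956). Statistical inference in factor analysis. \emph{Proceedings of the Third Berkeley Symposium}, vol.\ 5.

Armstrong, T., M. Weidner, and A. Zeleneev (2022). Robust estimation and inference in panels with interactive fixed effects. arXiv:2210.06639.

Autor, D., D. Dorn, and G. Hanson (2013). The China syndrome: local labor market effects of import competition in the United States. \emph{American Economic Review} 103.

Bester, C. A., and C. Hansen (2009). Identification of marginal effects in a nonparametric correlated random effects model. \emph{Journal of Business and Economic Statistics} 27.

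Borusyak, K., P. Hull, and X. Jaravel (2022). Quasi-experimental shift-share research designs. \emph{Review of Economic Studies} 89.

Cai, T., and M. Low (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. \emph{Annals of Statistics} 32.

Chamberlain, G. (1982). Multivariate regression models for panel data. \emph{Journal of Econometrics} 18.

Chamberlain, G. (1992). Efficiency bounds for semiparametric regression. \emph{Econometrica} 60.

de Chaisemartin, C., and Z. Lei (2021). More robust estimators for instrumental-variable panel designs, with an application to the effect of imports from China on US employment. arXiv:2103.06437.

Deaner, B. (2018). Proxy controls and panel data. arXiv:1810.00283.

Freyberger, J. (2018). Non-parametric panel data models with interactive fixed effects. \emph{Review of Economic Studies} 85.

Gao, M., and M. Xu (2026). Spectrally residualized shift-share instruments. arXiv:2612.36073.

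Goldsmith-Pinkham, P., I. Sorkin, and H. Swift (2020). Bartik instruments: what, when, why, and how. \emph{American Economic Review} 110.

Graham, B., and J. Powell (2012). Identification and estimation of average partial effects in ``irregular'' correlated random coefficient panel data models. \emph{Econometrica} 80.

Imbens, G., and J. Angrist (1994). Identification and estimation of local average treatment effects. \emph{Econometrica} 62.

Imbens, G., N. Kallus, and X. Mao (2021). Controlling for unmeasured confounding in panel data using minimal bridge functions. arXiv:2108.03849.

Ishimaru, S. (2026). Estimating treatment effects in panel data without parallel trends. arXiv:2601.08281.

Juditsky, A., and A. Nemirovski (2020). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. \emph{Information and Inference} 9.

Juodis, A., and M. Weidner (2026). Factor-augmented panel regressions and variance-weighted treatment effects. arXiv:2604.18078.

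Kang, H., A. Zhang, T. Cai, and D. Small (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{Journal of the American Statistical Association} 111.

Laskowski, M. (1992). Vapnik--Chervonenkis classes of definable sets. \emph{Journal of the London Mathematical Society} 45.

Poirier, A., and T. S\l{}oczy\'nski (2024). Quantifying the internal validity of weighted estimands. arXiv:2404.14603.

Saunderson, J., V. Chandrasekaran, P. Parrilo, and A. Willsky (2012). Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. \emph{SIAM Journal on Matrix Analysis and Applications} 33.

van der Vaart, A., and J. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Wu, J., and A. Franks (2025). A latent factor panel approach to spatiotemporal causal inference. arXiv:2509.10974.
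\par}

\section{Proofs}\label{sec:proofs}

We drop the index $g$ when it is not needed.

\subsection{Proof of Theorem \ref{th:main}}

For $\tau\in\R^T$ and $1\leq n\leq T$, let $\lo_n(\tau)$ and $\hi_n(\tau)$ be the sums of the $n$ smallest and of the $n$ largest coordinates of $\tau$. Let $\Omega_n$ be the set of subpopulations with $\sum_t\omega_t(x)=n$ for all $x$.

\begin{lemma}\label{lem:interval}
Under Assumptions \ref{as:reg} and \ref{as:mono}, $a=\theta(\omega)$ for some $\omega\in\Omega_n$ if and only if
\begin{equation}\label{eq:interval}
E\lo_n(\tau^a(Z))\leq0\leq E\hi_n(\tau^a(Z)).
\end{equation}
Both expectations are continuous in $a$ and decrease strictly from $+\infty$ to $-\infty$. Hence, the values of $a$ satisfying \eqref{eq:interval} form a compact interval $[\underline\theta,\overline\theta]$.
\end{lemma}

\noindent\textbf{Proof.} We have $a=\theta(\omega)$ if and only if $E(\omega(Z)'\tau^a(Z))=0$. On the convex set $\Omega_n$, this linear function of $\omega$ attains its minimum and its maximum by selecting the $n$ smallest or the $n$ largest coordinates of $\tau^a(x)$. Its range is therefore the interval between the two expectations in \eqref{eq:interval}. When $a$ increases by $h>0$, each expectation decreases by an amount between $hnE(\min_t\tau^D_t(Z))>0$ and $hnE(\max_t\tau^D_t(Z))<\infty$. \textbf{QED.}

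\paragraph{Point 1.} Let $n=T-2k$. Take two DGPs with the same distribution of observables, and mark the second with tildes. The functions $\mu^W(x,x)$ and $\tilde\mu^W(x,x)$ are continuous versions of the same regression. They thus coincide on the open set $\cZ\cap\tilde\cZ$, which has probability one, and so do their Jacobians. By \eqref{eq:J}, for all $x$ in that set and all $a$,
$$A^a(x)-\tilde A^a(x)=\tilde C^a(x)-C^a(x).$$
The right-hand side has rank at most $2k$, and the left-hand side is triangular. A triangular matrix with $j$ nonzero diagonal entries has a nonsingular principal submatrix of order $j$. Therefore, $\tau^a(x)-\tilde\tau^a(x)$ has at most $2k$ nonzero coordinates. For all but finitely many $a$, those coordinates are the periods where $(\tau^Y_t(x),\tau^D_t(x))\neq(\tilde\tau^Y_t(x),\tilde\tau^D_t(x))$. Hence, those pairs are equal at $n$ periods or more.

Let $\omega(x)$ be the indicator of the first $n$ such periods, extended to an element of $\Omega_n$ outside $\cZ\cap\tilde\cZ$. Then $\theta(\omega)=\tilde\theta(\omega)$, so the intervals that Lemma \ref{lem:interval} attaches to the two DGPs intersect.

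Define $\theta^*$ as the supremum of the lower endpoints of those intervals, across all DGPs that satisfy the assumptions and generate the observed distribution. It depends only on that distribution. Let $[\underline\theta,\overline\theta]$ be the interval of the true DGP. We have $\theta^*\geq\underline\theta$ by definition. We have $\theta^*\leq\overline\theta$ because every other interval meets $[\underline\theta,\overline\theta]$. Lemma \ref{lem:interval} gives the result.

\paragraph{Point 2.} Let $D(z)=z$, so that $\beta_{g,t}=1$ and $C^D=0$. If $T\geq2k+1$, consider the two DGPs
$$Y_t(d)=Z_t1\{k<t\leq2k\}\qquad\text{and}\qquad Y_t(d)=d_t1\{t\leq2k\}-Z_t1\{t\leq k\}.$$
Both have $\rank C^Y=k$, and both generate $Y_t=Z_t1\{k<t\leq2k\}$. In the first, all effects are zero, so an estimand that covers a positive share must be equal to zero. In the second, $\alpha_{g,t}=1\{t\leq2k\}$. There, $\theta(\omega)=0$ requires $\omega_t(Z)=0$ almost surely for all $t\leq2k$, so the share of $\omega$ is at most $1-2k/T$.

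If $T\leq2k$, consider instead
$$Y_t(d)=d_t-2Z_t1\{t\leq k\}\qquad\text{and}\qquad Y_t(d)=-d_t+2Z_t1\{t>k\}.$$
Both have $\rank C^Y\leq k$. Both generate $Y_t=-Z_t$ for $t\leq k$ and $Y_t=Z_t$ for $t>k$.

\paragraph{Point 3.} Let $D(z)=z$, and fix $t$ and a smooth function $\varphi$ with compact support in $\cZ$. Let $Y_t(d)=\varphi(Z)$, and let the outcomes of the other periods be zero. Then $\rank C^Y\leq1$ and all effects are zero, so we must have $E(w_t(Z)\varphi(Z))=0$. As $t$ and $\varphi$ are arbitrary, $w(Z)=0$ almost surely, and the estimand is not defined. \textbf{QED.}

\subsection{Proof of Theorem \ref{th:trim}}

\begin{lemma}\label{lem:trim}
Let $J=\diag(\tau)+C$, and let $P$ be a $T\times(T-k_0)$ matrix with orthonormal columns. If $\rank(P'C)\leq k$ and $n=T-k_0-2k\geq1$, then $\lo_n(\tau)\leq\tr_k(P'JP)\leq\hi_n(\tau)$.
\end{lemma}

\noindent\textbf{Proof.} Let $\lambda_1\leq\dots\leq\lambda_{T-k_0}$ be the eigenvalues of the symmetric part of $P'JP$, and let $\tau_{(1)}\leq\dots\leq\tau_{(T)}$ be the ordered coordinates of $\tau$. The subspace $\mathcal N=\{y:y'P'C=0\}$ has codimension at most $k$. For $y\in\mathcal N$ and $v=Py$, we have $y'P'JPy=v'\diag(\tau)v$ and $v'v=y'y$.

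Fix $k<j\leq T-k_0-k$. The span of the first $j$ eigenvectors meets $\mathcal N$ in a subspace of dimension at least $j-k$. On its image by $P$, $v'\diag(\tau)v\leq\lambda_jv'v$. By the Courant--Fischer theorem, $\tau_{(j-k)}\leq\lambda_j$. Likewise, the span of eigenvectors $j$ to $T-k_0$ meets $\mathcal N$ in a subspace of dimension at least $T-k_0-j+1-k$, on whose image $v'\diag(\tau)v\geq\lambda_jv'v$. This gives $\lambda_j\leq\tau_{(j+k+k_0)}$. Summing over $j$ proves the lemma. \textbf{QED.}

\paragraph{Points 1 and 2.} Point 1 is Point 2 with $k_0=0$ and $P=I$. With static effects, $J^a=\diag(\tau^a)+C^a$, so Lemma \ref{lem:trim} gives
$$E\lo_n(\tau^a(Z))\leq E\tr_k\left(P(Z)'J^a(Z)P(Z)\right)\leq E\hi_n(\tau^a(Z)).$$
By Weyl's inequality, an eigenvalue of a symmetric matrix moves by at most the spectral norm of a perturbation. The middle term is therefore continuous in $a$. By Lemma \ref{lem:interval}, it takes both signs, so it has a zero. Any zero satisfies \eqref{eq:interval}.

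\paragraph{Point 3.} By Lemma \ref{lem:trim}, for each $g$ there is $\omega_g\in[0,1]^T$, with coordinates summing to $T-2k$, such that $\tr_k(J^{\hat\theta}(Z_g))=\omega_g'\tau^{\hat\theta}(Z_g)$. By Weyl's inequality, $|\tr_k(J)-\tr_k(\tilde J)|\leq(T-2k)\|J-\tilde J\|$ for any $T\times T$ matrices. We sum over $g$ and use the equation defining $\hat\theta$. \textbf{QED.}

\subsection{Proof of Theorem \ref{th:diffuse}}

Fix $x$ and $W$, and suppose that $J^W(x)=\diag(\tau)+C=\diag(\tilde\tau)+\tilde C$, where $C$ and $\tilde C$ both satisfy Assumption \ref{as:diffuse}. Let $\xi=\tau-\tilde\tau$. Let $M$ and $N$ be the projectors on the orthogonal complements of the column space of $C$ and of the row space of $\tilde C$. Then $MC=0$ and $\tilde CN=0$, so $M\diag(\xi)N=0$.

Choose $t$ to maximize $|\xi_t|$. The $(t,t)$ entry of the last equation reads
$$M_{tt}N_{tt}\xi_t=-\sum_{s\neq t}M_{ts}N_{st}\xi_s.$$
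As $M$ is an orthogonal projector, $\sum_{s\neq t}M_{ts}^2=M_{tt}(1-M_{tt})$, and the same holds for $N$. By the Cauchy--Schwarz inequality,
$$M_{tt}N_{tt}|\xi_t|\leq|\xi_t|\sqrt{M_{tt}(1-M_{tt})N_{tt}(1-N_{tt})}.$$
Since $M_{tt}>1/2$ and $N_{tt}>1/2$, the square root is strictly below $M_{tt}N_{tt}$. Hence $\xi=0$, which proves identification.

For the last claim, let $T=2$ and $D(z)=z$, and consider the DGPs
$$Y(d)=-d+\begin{pmatrix}1&1\\1&1\end{pmatrix}Z\qquad\text{and}\qquad Y(d)=d+\begin{pmatrix}-1&1\\1&-1\end{pmatrix}Z.$$
They generate the same data, their effects have opposite signs, and all the leverages of their matrices $C^Y$ are equal to $1/2$. \textbf{QED.}

\subsection{Proof of Theorem \ref{th:nonlin}}

\begin{lemma}\label{lem:zero}
Let $(N_j,B_j)_j$ be a nonempty family of pairs with $B_j\geq\kappa_0>0$ and $|N_j/B_j|\leq K_0$. Let $\Psi$ be a continuous function such that, for some $\epsilon\leq\kappa_0/2$ and all $a$,
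\begin{equation}\label{eq:sandwich}
\inf_j(N_j-aB_j)-(1+|a|)\epsilon\leq\Psi(a)\leq\sup_j(N_j-aB_j)+(1+|a|)\epsilon.
\end{equation}
Then $\Psi$ has a zero, and all its zeros are within $2(1+K_0)\epsilon/\kappa_0$ of $[\inf_jN_j/B_j,\ \sup_jN_j/B_j]$.
\end{lemma}

\noindent\textbf{Proof.} If $a=\sup_jN_j/B_j+h$ with $h>0$, then
$$\Psi(a)\leq-\kappa_0h+(1+K_0+h)\epsilon\leq(1+K_0)\epsilon-\kappa_0h/2.$$
This is negative when $h>2(1+K_0)\epsilon/\kappa_0$. Symmetrically, $\Psi$ is positive at more than that distance below the interval. The intermediate value theorem concludes. \textbf{QED.}

\medskip
Let $\epsilon$ be twice the largest absolute error of $\bar Y_{q,t}$ and $\bar D_{q,t}$ as estimators of $E(Y_t|O_q)$ and $E(D_t|O_q)$, across all $(q,t)$. By Points 3 and 4 of Assumption \ref{as:ref} and Chebyshev's inequality, all the cells $O_q$ are nonempty with probability tending to one and $\epsilon=O_p(G^{-1/2})$, uniformly over the model. Let $M_v(a)$ be the population version of $\hat M_v(a)$. Then $|\hat M_v(a)-M_v(a)|\leq(1+|a|)\epsilon$ for all $v\in\mathcal V$ and all $a$.

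For $v\in\mathcal V$ and $q=q(v)$, let
$$\phi_t(v)=|v_t|\,\bar\beta_t\left(\frac{1\{O_q\}}{P(O_q)}+\frac{1\{O_{-q}\}}{P(O_{-q})}\right),\qquad N_v=E\sum_t\phi_t(v)\bar\alpha_t,\qquad B_v=E\sum_t\phi_t(v).$$
We have $B_v\geq\kappa$. As $\bar\beta_t|\bar\alpha_t|=|Y_t-R_t(c)|$, we also have $|N_v|\leq4\sigma/\sqrt\kappa$.

Fix $a$, and let $\mathcal F_0$ be the direction of the affine subspace in Point 2 of Assumption \ref{as:ref}. If $v\perp\mathcal F_0$, then $v'E(R(c)-aD(c)|Z)$ is constant, so it has the same mean on $O_q$ and on $O_{-q}$. Moreover,
$$(Y_t-aD_t)-(R_t(c)-aD_t(c))=(\bar\alpha_t-a)(D_t-D_t(c)).$$
By monotonicity, $v_t(D_t-D_t(c))$ is equal to $|v_t|\bar\beta_t$ on $O_q$ and to $-|v_t|\bar\beta_t$ on $O_{-q}$. Therefore, $M_v(a)=N_v-aB_v$ for all $v\in\mathcal V$ orthogonal to $\mathcal F_0$.

Taking $\mathcal F=\mathcal F_0$ in the definition of $\hat\Psi$ gives the lower bound in \eqref{eq:sandwich}. For any $\mathcal F$, $\dim(\mathcal F+\mathcal F_0)\leq2k<T$, so some $v\in\mathcal V$ is orthogonal to both subspaces. This gives the upper bound. The function $\hat\Psi$ is continuous, because the $\hat M_v$ are affine with uniformly bounded slopes. Lemma \ref{lem:zero} thus applies when $\epsilon\leq\kappa/2$. The set in the theorem is convex and contains every $N_v/B_v$, which completes the proof. \textbf{QED.}

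\subsection{Proof of Theorem \ref{th:lin}}

Let $\psi=(F_t,H_t)_{t\leq T}$ represent a pair of candidates. Let $\nu=(m_t,b_t)_{t\leq T}\in\R^{2T}$ be a vector of multipliers, and let $\xi=(\psi,\nu)$. We write $E_G$ for sample means. Below, $K$ denotes constants that depend only on $(T,k,\kappa,\sigma,r,\delta)$.

\paragraph{Step 1: duality.} Let $\Lambda(\psi)$ be the maximum of $(GT)^{-1}\sum_{g,t}\omega_{g,t}$ under the constraints of \eqref{eq:QP}. Attach multipliers $u_g\in\R^{2k}$ to \eqref{eq:c1}, and $(m_t,b_t)$ to \eqref{eq:c2}. Define
$$\gamma_t(u)=b_t+H_t'u,\qquad e_t(x,u)=m_t+F_t'u+x_t\gamma_t(u).$$
The Lagrangian is $(GT)^{-1}\sum_{g,t}\{\omega_{g,t}(1-\gamma_t(u_g))+w_{g,t}e_t(Z_g,u_g)\}$. We maximize it over $\omega_{g,t}\in[0,1]$ and $|w_{g,t}|\leq L$. As the program is feasible and bounded, linear programming duality gives
\begin{equation}\label{eq:dual}
\Lambda(\psi)=\min_\nu E_Gh_\xi(Z),\qquad h_\xi(x)=\min_{u\in\R^{2k}}\frac1T\sum_t\left\{(1-\gamma_t(u))_++L|e_t(x,u)|\right\}.
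\end{equation}
The last minimum is attained, because its objective is convex, piecewise linear, and nonnegative.

\paragraph{Step 2: a lower bound for the dual.} We show that for every $\xi$,
\begin{equation}\label{eq:key}
E\min(h_\xi(Z),2)\geq1-2k/T-2\delta.
\end{equation}
Let $u(x)$ be the minimizer of smallest norm in \eqref{eq:dual}. Write $\gamma_t(x)=\gamma_t(u(x))$, $e_t(x)=e_t(x,u(x))$, and $h=h_\xi$. If $h(x)<2$, then
\begin{equation}\label{eq:small}
\sum_t|e_t(x)|<2T/L=r\delta/2.
\end{equation}
Say that $(x,t)$ is \emph{flagged} if $h(x)<2$ and $\gamma_t(x)>\delta$. Let $n(x)$ be the number of flagged periods at $x$. Considering separately the cases $h(x)<2$ and $h(x)\geq2$, we get
\begin{equation}\label{eq:flag}
\min(h(x),2)\geq1-\delta-n(x)/T+1\{h(x)\geq2\}.
\end{equation}

Let $Z^{(s)}$ be the vector $Z$ with its $s$th coordinate replaced by $Z^*_s$. It has the same distribution as $Z$. Let $\mathcal B$ be the set of periods $s$ such that $(Z^{(s)},s)$ is flagged and $|Z^*_s-Z_s|>r$. For $t,s\in\mathcal B$, define
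\begin{align*}
N_{ts}&=m_t+Z_tb_t+(F_t+Z_tH_t)'u(Z^{(s)})\\
&=e_t(Z^{(s)})-1\{t=s\}(Z^*_s-Z_s)\gamma_s(Z^{(s)}).
\end{align*}
By the first line, the matrix $N$ has rank at most $2k+1$. By the second line and \eqref{eq:small}, it is the sum of a diagonal matrix whose entries exceed $r\delta$ in absolute value, and of a matrix whose columns have $\ell_1$ norms below $r\delta/2$. It is thus strictly diagonally dominant by columns, and nonsingular. Hence $|\mathcal B|\leq2k+1$.

If $h(Z)<2$, consider instead the matrix with entries
$$N_{ts}-e_t(Z)=(F_t+Z_tH_t)'\left(u(Z^{(s)})-u(Z)\right).$$
It has rank at most $2k$. By \eqref{eq:small} at $x=Z$, it differs from the same diagonal matrix by columns with $\ell_1$ norms below $r\delta$, so it is also nonsingular. We conclude that $|\mathcal B|\leq2k+1\{h(Z)\geq2\}$.

By Point 3 of Assumption \ref{as:lin}, and because each $Z^{(s)}$ is distributed as $Z$, $E|\mathcal B|\geq En(Z)-T\delta$. Therefore,
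$$En(Z)\leq2k+P(h(Z)\geq2)+T\delta.$$
Taking expectations in \eqref{eq:flag} yields \eqref{eq:key}.

\paragraph{Step 3: uniform convergence.} All the constraints of \eqref{eq:QP} are linear, so there are Lagrange multipliers $\nu$ for \eqref{eq:c2}. Given those multipliers, the program separates across locations. Its solution is thus $w_{g,t}=w_t(Z_g;\xi)$ and $\omega_{g,t}=\omega_t(Z_g;\xi)$, where $(w(x;\xi),\omega(x;\xi))$ is the unique maximizer of
$$\sum_t\left\{\omega_t-\frac\delta2\left(\omega_t^2+\frac{w_t^2}{L^2}\right)+m_tw_t+b_t(w_tx_t-\omega_t)\right\}$$
on the set defined by $|w_t|\leq L$, $0\leq\omega_t\leq1$, and \eqref{eq:c1} with $x$ in place of $Z_g$. By the Tarski--Seidenberg theorem, $w_t$, $\omega_t$, and $\min(h_\xi,2)$ are semi-algebraic functions of $(x,\xi)$. They are bounded, and they do not depend on the DGP.

We use the following fact. If $f(x;\xi)$ is bounded and semi-algebraic, and if $(Z_g,X_g)$ are iid with $E(X^2)<\infty$, then
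\begin{equation}\label{eq:VC}
E\sup_\xi\left|(E_G-E)f(Z;\xi)X\right|\leq K_f\sqrt{E(X^2)/G},
\end{equation}
where $K_f$ depends only on $f$. Indeed, the subgraphs of the functions $f(\cdot;\xi)$ form a Vapnik--Chervonenkis class (Laskowski, 1992). This property is preserved under multiplication by $X$, and it implies \eqref{eq:VC} (van der Vaart and Wellner, 1996, Lemma 2.6.18 and Theorems 2.6.7 and 2.14.1).

For $W\in\{Y,D\}$, let $U^W=W-E(W|Z)$. Define
\begin{align*}
\epsilon&=\max_{W}\sup_\xi\Big|(E_G-E)\frac1T\sum_t\left\{w_t(Z;\xi)U^W_t+\omega_t(Z;\xi)\tau^W_t(Z)\right\}\Big|,\\
\epsilon'&=\sup_\xi\ \max\Big\{\left|(E_G-E)\min(h_\xi(Z),2)\right|,\ \Big|(E_G-E)\frac1T\sum_t\omega_t(Z;\xi)\Big|\Big\}.
\end{align*}
By \eqref{eq:VC} and Point 4 of Assumption \ref{as:lin}, $E(\epsilon+\epsilon')\leq K/\sqrt G$.

Suppose from now on that $\epsilon'\leq\delta$. By \eqref{eq:dual} and \eqref{eq:key}, $\Lambda(\psi)\geq1-2k/T-3\delta$ for every $\psi$. The quadratic penalty in \eqref{eq:QP} lies between $0$ and $\delta$, so the solution of \eqref{eq:QP} has $(GT)^{-1}\sum_{g,t}\omega_{g,t}\geq1-2k/T-4\delta$. Therefore, for every pair of candidates, the associated subpopulation $\omega(\cdot;\xi)$ has a share of at least $\rho$.

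\paragraph{Step 4: conclusion.} For any subpopulation $\omega$ with a share of at least $\rho$, let
$$N_\omega=E(\omega(Z)'\tau^Y(Z))/T,\qquad B_\omega=E(\omega(Z)'\tau^D(Z))/T.$$
Then $B_\omega\geq\kappa\rho$, $|N_\omega|\leq\sigma$, and $N_\omega/B_\omega=\theta(\omega)$.

Almost surely, each vector $(E(R_g(0)|Z_g),E(D_g(0)|Z_g),\tau^Y(Z_g),\tau^D(Z_g))$ lies in the support of its distribution. On that event, \eqref{eq:factor} holds at every $Z_g$ for all $a$ simultaneously. Fix $a$, and let $\pi_0$ be the candidate appearing in \eqref{eq:factor}. If $\pi_0$ is one of the two candidates, then \eqref{eq:factor}, \eqref{eq:c1}, and \eqref{eq:c2} give
$$\sum_{g,t}w_{g,t}E(Y_{g,t}-aD_{g,t}|Z_g)=\sum_{g,t}\omega_{g,t}\tau^a_t(Z_g).$$
Moreover, $E(w_t(Z;\xi)U^W_t)=0$ for every fixed $\xi$. Hence, for every candidate $\pi$, there is a subpopulation $\omega$ with a share of at least $\rho$ such that
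$$\left|\hat M_{\pi_0,\pi}(a)-(N_\omega-aB_\omega)\right|\leq(1+|a|)\epsilon.$$
By the definition of $\hat\Psi$ and by symmetry,
$$\inf_\pi\hat M_{\pi_0,\pi}(a)\leq\hat\Psi(a)\leq\sup_\pi\hat M_{\pi,\pi_0}(a)=\sup_\pi\hat M_{\pi_0,\pi}(a).$$
The last two displays give \eqref{eq:sandwich}. The function $\hat\Psi$ is continuous, because $|w_{g,t}|\leq L$ bounds the slopes of the functions $\hat M_{\pi,\tilde\pi}$.

By Lemma \ref{lem:zero}, if $\epsilon'\leq\delta$ and $\epsilon\leq\kappa\rho/2$, then $\hat\Psi$ has a zero, and all its zeros are within $K\epsilon$ of the convex hull of the set in the theorem. That set is already an interval, being the image of a convex set by a ratio of linear functions with a positive denominator. Markov's inequality and $E(\epsilon+\epsilon')\leq K/\sqrt G$ complete the proof. \textbf{QED.}

\end{document}
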